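\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{{\rm ind}}
\newcommand{\sind}{{\rm sind}}
\newcommand{\xind}{{\rm xind}}
\newcommand{\sd}{{\rm sd}}

\title{Cross-indices of the Hom complexes of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cross-index of a free $\Z_2$-poset is a combinatorial counterpart of the $\Z_2$-index of its classifying space. Applied to the Hom complex $\Hom(K_2,G)$, both give lower bounds for the chromatic number of $G$.

We show that the homotopy type puts no upper bound on the cross-index. For a non-bipartite graph $G$ and every $m \geq \ind(\Hom(K_2,G))+2$, we construct a graph $H$ such that $\Hom(K_2,H)$ is $\Z_2$-homotopy equivalent to $\Hom(K_2,G)$, while the cross-index bound and the chromatic number of $H$ both equal $m$. We also answer a question of Bui, Daneshpajouh, and Karasev for every non-trivial finite group, and determine exactly how far one barycentric subdivision can lower the cross-index.
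\end{abstract}

\maketitle

\section{Introduction}

Topological lower bounds for the chromatic number go back to Lov\'asz's solution \cite{Lovasz} of Kneser's problem. Many of them are read off from the Hom complex $\Hom(K_2,G)$, the poset of complete bipartite subgraphs of $G$, on which $\Z_2$ acts by exchanging the two sides \cite{BK}.

Let $\Gamma$ be a non-trivial finite group, and let $Q_n$ be the $\Gamma$-poset $\Gamma\times\{0,\cdots,n\}$ in which $(g,i)<(h,j)$ if and only if $i<j$. For $\Gamma=\Z_2$, the classifying space $|Q_n|$ is the sphere $S^n$. The {\it index} $\ind(P)$ of a finite free $\Gamma$-poset $P$ is the least $n$ for which there is a continuous $\Gamma$-map $|P|\rightarrow |Q_n|$. If we ask for a simplicial $\Gamma$-map between the order complexes, we obtain the {\it simplicial index} $\sind(P)$. If we ask for an order-preserving $\Gamma$-map $P\rightarrow Q_n$, we obtain the {\it cross-index} $\xind(P)$. Simonyi, Tardif, and Zsb\'an \cite{STZ} introduced the cross-index for $\Gamma=\Z_2$. Every graph $G$ with an edge satisfies
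\begin{equation}\label{chain}
\ind(\Hom(K_2,G))+2\ \leq\ \xind(\Hom(K_2,G))+2\ \leq\ \chi(G).
\end{equation}

The distance between the two ends of (\ref{chain}) is well understood. Walker \cite{Walker} found graphs with different chromatic numbers whose Hom complexes are $\Z_2$-homotopy equivalent. Matsushita \cite{Matsushita} proved that the chromatic number is unbounded within the homotopy type of $\Hom(K_2,G)$ whenever $G$ is non-bipartite. His graphs owe their chromatic number to a subgraph of large girth. Such a subgraph has cross-index at most one, so these examples do not separate the first two terms.

Daneshpajouh and Meunier \cite{DM} surveyed the gaps between the topological bounds, and one of these gaps was recently shown to be unbounded in \cite{Daneshpajouh}. Bui, Daneshpajouh, and Karasev \cite{BDK} studied the cross-index for all finite groups, and found posets for which $\xind-\ind$ is arbitrarily large. They left the following problem open (Question 4.4 of \cite{BDK}): given $m>n\geq 1$, is there a finite free $\Gamma$-poset with index $n$ and simplicial index $m$? For $\Gamma=\Z_2$ they show that $\sind=\xind$, and the problem is their Question 1.5 on the cross-index. As far as we are aware, it was not known for any $\Gamma$ whether the cross-index is bounded by a function of the index.

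Our main result is the following.

\begin{thm}\label{main}
Let $G$ be a non-bipartite graph and $m$ an integer with $m\geq \ind(\Hom(K_2,G))+2$. Then there is a graph $H$ such that $\Hom(K_2,H)$ and $\Hom(K_2,G)$ are $\Z_2$-homotopy equivalent and
$$\xind(\Hom(K_2,H))+2=\chi(H)=m.$$
\end{thm}

By (\ref{chain}), no other value of $m$ is possible. Take $G=K_3$, for example. For each $m\geq 3$ we obtain an $m$-chromatic graph whose Hom complex has the homotopy type of a circle. No lower bound depending only on the $\Z_2$-homotopy type exceeds $3$ on this graph, yet the cross-index gives its exact chromatic number. For $m\geq 4$, the chromatic number can also be prescribed separately (Corollary \ref{triple}).

The same method applies to posets with an action of any group.

\begin{thm}\label{posets}
Let $P$ be a finite connected free $\Gamma$-poset and $m\geq\ind(P)$ an integer. Then there is a finite free $\Gamma$-poset $P'$ which is $\Gamma$-homotopy equivalent to $P$ and satisfies $\sind(P')=\xind(P')=m$.
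\end{thm}

The case $P=Q_n$ answers the question of \cite{BDK} affirmatively, for all $\Gamma$, $m$, and $n$.

Under repeated barycentric subdivision, the cross-index decreases to the index (see also Questions 4.2 and 4.3 of \cite{BDK}). We determine what a single subdivision can do.

\begin{thm}\label{subdivision}
Let $m$ and $t$ be non-negative integers. There is a finite free $\Gamma$-poset $P$ with $\xind(P)=m$ and $\xind(\sd P)=t$ if and only if
$$t\leq m\leq 2^{t+1}-2.$$
\end{thm}

In particular, for fixed $j$, the number $\xind(\sd^jP)$ tends to infinity with $\xind(P)$. Hence, by Theorem \ref{main}, no number of subdivisions depending only on the homotopy type brings the cross-index of a Hom complex down to its index. We do not classify the whole sequences $(\xind(\sd^jP))_{j\geq 0}$.

The proof of Theorem \ref{main} uses the following strengthening of Erd\H{o}s's theorem \cite{Erdos} on girth and chromatic number.

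\begin{thm}[Ne\v{s}et\v{r}il--Zhu \cite{NZ}]\label{sparse}
For a graph $Z$ and positive integers $k$ and $l$, there is a graph $X$ of girth greater than $l$ with the following property. For every graph $R$ with at most $k$ vertices, there is a homomorphism $X\rightarrow R$ if and only if there is a homomorphism $Z\rightarrow R$.
\end{thm}

Here is an outline of the proof. We apply Theorem \ref{sparse} to a graph $Z$ made from a fine triangulation of $S^{m-2}$, and let $W$ be an odd power of the resulting graph $X$. Since $X$ is locally a tree, $\Hom(K_2,W)$ has the same one-dimensional homotopy type as $\Hom(K_2,X)$. On the other hand, the balls of $X$ form long chains in $\Hom(K_2,W)$. An order-preserving map $\Hom(K_2,W)\rightarrow Q_{m-3}$, restricted to these chains, gives a homomorphism from $X$ to a graph of bounded size. This homomorphism can be transferred to $Z$, where it contradicts the Borsuk--Ulam theorem.

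It remains to hide $W$ in the homotopy type of $\Hom(K_2,G)$. For this we use the key idea of \cite{Matsushita}. A subdivision $Y$ of $X$ maps to $G$, and also maps to $W$ by a homomorphism inducing a homotopy equivalence. Joining $W$ to $G$ by a cylinder over $Y$ therefore does not change the homotopy type. We check in addition that a long cylinder needs no new colors.

Theorems \ref{posets} and \ref{subdivision} are proved in Sections 3 and 4. The graph $W$ is constructed in Section 5, and Section 6 completes the proof of Theorem \ref{main}.

\section{Preliminaries}

All posets and graphs are finite, and graphs have no loops or multiple edges. We apply topological terms to a poset $P$ through its classifying space $|P|$. General references are \cite{Barmak} and \cite{Matousek}.

\subsection{Posets and their indices}

We fix a non-trivial finite group $\Gamma$ and an element $\gamma\in\Gamma\setminus\{1\}$. For $(g,i)\in Q_n$, we call $g$ its {\it sign} and $i$ its {\it level}. Two elements of the same level are comparable only if they are equal. We put $Q_{-1}=\emptyset$.

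Let $P$ be a free $\Gamma$-poset. A $\Gamma$-map $P\rightarrow Q_n$ is simplicial if and only if it sends comparable elements to comparable elements. The {\it height} of $p\in P$ is the largest length of a chain with maximum $p$, and $\dim P$ is the largest height. Taking the height as the level and choosing signs equivariantly, we see that
$$\ind(P)\leq\sind(P)\leq\xind(P)\leq\dim P.$$
None of the three indices decreases along an order-preserving $\Gamma$-map. We have $\ind(Q_n)=n$ by the Borsuk--Ulam theorem for finite groups (Section 6.2 of \cite{Matousek}).

The {\it barycentric subdivision} $\sd P$ is the poset of non-empty chains of $P$. Taking the maximum of a chain is an order-preserving $\Gamma$-map $\sd P\rightarrow P$, so $\xind(\sd P)\leq\xind(P)$. A simplicial $\Gamma$-map $\lambda:P\rightarrow Q_n$ gives the order-preserving $\Gamma$-map $c\mapsto\max\lambda(c)$ on $\sd P$. Thus equivariant simplicial approximation shows that $\xind(\sd^jP)=\ind(P)$ for large $j$.

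For order-preserving maps, $\lambda\leq\lambda'$ means that $\lambda(p)\leq\lambda'(p)$ for all $p$. Such maps are homotopic. A {\it fence} is a finite sequence of order-preserving $\Gamma$-maps in which consecutive terms are comparable.

\subsection{Hom complexes}

We write $x\sim y$ for adjacency and $N(x)$ for the neighborhood of $x$. The poset $\Hom(K_2,G)$ consists of the pairs $(\sigma,\tau)$ of non-empty subsets of $V(G)$ such that $x\sim y$ for all $x\in\sigma$ and $y\in\tau$. It is ordered by inclusion in both coordinates, and $\Z_2$ acts freely by exchanging them. We abbreviate it to $B(G)$.

A homomorphism $f:G\rightarrow H$ induces an order-preserving $\Z_2$-map $f_*:B(G)\rightarrow B(H)$. Since $\dim B(K_m)=m-2$, this gives (\ref{chain}). A graph $G$ is non-bipartite if and only if $\ind(B(G))\geq 1$. We need four known results.

\begin{prop}[Kozlov \cite{Kozlov}]\label{fold}
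If $v\neq w$ and $N(v)\subset N(w)$, then the inclusion $B(G\setminus v)\hookrightarrow B(G)$ is a homotopy equivalence.
\end{prop}

\begin{prop}[Section 3 of \cite{Matsushita}]\label{subdivide}
Let $X$ be a graph of girth greater than $4$ and $l$ an odd positive integer. Let $Y$ be obtained by replacing each edge of $X$ with a path of length $l$. Then some homomorphism $Y\rightarrow X$ induces a homotopy equivalence $B(Y)\rightarrow B(X)$.
\end{prop}

\begin{thm}[Wrochna \cite{Wrochna}; see also \cite{DS}]\label{optimal}
For every graph $G$ with an edge, there is a graph $G'$ such that $B(G')$ is $\Z_2$-homotopy equivalent to $B(G)$ and $\chi(G')=\ind(B(G))+2$.
\end{thm}

A graph is {\it $2$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most $2$.

\begin{prop}[see \cite{CHJ}]\label{mixing}
If $Y$ is $2$-degenerate and $c\geq 4$, then any two $c$-colorings of $Y$ are joined by a sequence of $c$-colorings in which consecutive terms differ on at most one vertex.
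\end{prop}

\subsection{Criteria for homotopy equivalences}

\begin{thm}[see Section 2.4 of \cite{Matsushita}]\label{cover}
Let $f:K\rightarrow L$ be a map of CW-complexes. Let $(K_\alpha)$ and $(L_\alpha)$ be coverings by subcomplexes with $f(K_\alpha)\subset L_\alpha$. If $f:K_{\alpha_1}\cap\cdots\cap K_{\alpha_s}\rightarrow L_{\alpha_1}\cap\cdots\cap L_{\alpha_s}$ is a homotopy equivalence for all $s\geq 1$ and all $\alpha_1,\cdots,\alpha_s$, then so is $f$.
\end{thm}

\begin{thm}[Bredon \cite{Bredon}]\label{bredon}
A $\Gamma$-map between free $\Gamma$-CW-complexes which is a homotopy equivalence is a $\Gamma$-homotopy equivalence.
\end{thm}

\begin{lem}\label{union}
Let a CW-complex be the union of subcomplexes $U$ and $V$. If $U\cap V\hookrightarrow U$ is a homotopy equivalence, then so is $V\hookrightarrow U\cup V$.
\end{lem}
\begin{proof}
There is a strong deformation retraction of $U$ onto $U\cap V$. Extend it by the identity of $V$.
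\end{proof}

\section{Posets of one-dimensional homotopy type}

In this section we prove Theorem \ref{posets}. The first step is modeled on Zykov's construction \cite{Zykov} of triangle-free graphs with large chromatic number.

\begin{prop}\label{zykov}
For each $k\geq 0$, there are free $\Gamma$-posets $A_k$ and $Y_k$ with
$$\sind(A_k)=\dim A_k=k,\qquad \dim Y_k\leq 1,$$
and an order-preserving $\Gamma$-map $Y_k\rightarrow A_k$ which is a homotopy equivalence.
\end{prop}
\begin{proof}
We construct $A_k$ and $Y_k$ as two orders on one $\Gamma$-set, with the same minimal elements. The map will be the identity. Let $A_0=Y_0=\Gamma$ with the trivial order.

Suppose that $A_k$ and $Y_k$ are given. Choose a $\Gamma$-map $\mu$ from $A_k$ to its set of minimal elements such that $\mu(a)\leq a$ in $A_k$. Take $2k+2$ disjoint copies of $A_k$. For each tuple $z=(a_1,\cdots,a_{2k+2})$ with $a_i$ in the $i$-th copy, add a new maximal element $z$. It lies above exactly those elements which are less than or equal to some $a_i$. This defines $A_{k+1}$, with $\Gamma$ acting diagonally on the tuples. To define $Y_{k+1}$, take copies of $Y_k$ instead, and put $z$ above $\mu(a_1),\cdots,\mu(a_{2k+2})$ only. Then $\dim A_{k+1}=k+1$ and $\dim Y_{k+1}\leq 1$.

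Adding $z$ attaches a cone over the elements below $z$. In $A_{k+1}$ these elements form a disjoint union of $2k+2$ posets, each with a maximum. In $Y_{k+1}$ they form a discrete set with one point in each of those posets. So the identity is a homotopy equivalence on the base of every cone, and by induction on the copies. By the gluing lemma, $Y_{k+1}\rightarrow A_{k+1}$ is a homotopy equivalence.

Finally, suppose that $\lambda:A_{k+1}\rightarrow Q_k$ is a simplicial $\Gamma$-map. Since $\sind(A_k)=k$, the image of each copy meets every level. By equivariance, it is all of $Q_k$. Thus we can choose $z$ with
$$\lambda(a_{2i+1})=(1,i),\qquad\lambda(a_{2i+2})=(\gamma,i)\qquad(0\leq i\leq k).$$
If $\lambda(z)$ has level $i$, then it is equal to both $(1,i)$ and $(\gamma,i)$. This is a contradiction, and hence $\sind(A_{k+1})=k+1$.
\end{proof}

The next lemma will let us extend maps over a cylinder.

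\begin{lem}\label{fence}
Let $Y$ be a free $\Gamma$-poset with $\dim Y\leq 1$, and let $m\geq 2$. Then any two order-preserving $\Gamma$-maps $Y\rightarrow Q_m$ are joined by a fence.
\end{lem}
\begin{proof}
Let $Y^0$ be the set of minimal elements and $Y^1=Y\setminus Y^0$. Given an order-preserving $\Gamma$-map, first move the values on $Y^0$ to level $0$, and then move the values on $Y^1$ to level $m$, keeping the signs. Both steps give order-preserving maps, and they form a fence. So it suffices to join two maps $\lambda$ and $\lambda'$ which send $Y^0$ to level $0$ and $Y^1$ to level $m$.

Write a map as the pair of its restrictions to $Y^0$ and $Y^1$. Let $\nu$ be any $\Gamma$-map from $Y$ to level $1$. Since $0<1<m$,
$$(\lambda,\lambda)\leq(\nu,\lambda)\geq(\lambda',\lambda)\geq(\lambda',\nu)\leq(\lambda',\lambda')$$
is a fence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{posets}]
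After subdividing, we may assume that $\xind(P)=\ind(P)$. Since $P$ is connected, $\ind(P)\geq 1$. If $m=1$, take $P'=P$. Suppose that $m\geq 2$, and put $A=A_m$.

Choose any $\Gamma$-map of sets $g:Y_m\rightarrow P$. Since $P$ is connected, there is $l$ such that any two elements of $P$ are the ends of a sequence $x_0\leq x_1\geq x_2\leq\cdots\leq x_{2l+1}$. Let $Y$ be obtained from $Y_m$ by replacing each relation $y<z$ with a zigzag
$$y=y_0<y_1>y_2<\cdots<y_{2l+1}=z.$$
The group acts freely on these zigzags, so $g$ extends to an order-preserving $\Gamma$-map $g:Y\rightarrow P$. Sending $y_1,\cdots,y_{2l}$ to $z$ gives an order-preserving $\Gamma$-map $Y\rightarrow Y_m$. It collapses disjoint trees, so it is a homotopy equivalence. Let $f:Y\rightarrow A$ be its composition with $Y_m\rightarrow A$.

Choose order-preserving $\Gamma$-maps $\lambda_A:A\rightarrow Q_m$ and $\lambda_P:P\rightarrow Q_m$. By Lemma \ref{fence}, after repeating terms if necessary, there is a fence
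$$\lambda_Af=\lambda_0\geq\lambda_1\leq\lambda_2\geq\cdots\geq\lambda_{2s-1}\leq\lambda_{2s}=\lambda_Pg\qquad(s\geq 1).$$
Let $P'$ be the disjoint union of {\it layers} numbered $0,\cdots,2s$. Layer $0$ is $A$, layer $2s$ is $P$, and layer $j$ is $Y\times\{j\}$ otherwise. Write $[y,0]=f(y)$, $[y,2s]=g(y)$, and $[y,j]=(y,j)$ for $0<j<2s$. The order of $P'$ is generated by the orders of the layers and the relations $[y,j]<[y,j\pm1]$ for odd $j$. This is an iterated non-Hausdorff mapping cylinder in the sense of \cite{Barmak}.

The maps $\lambda_A,\lambda_1,\cdots,\lambda_{2s-1},\lambda_P$ on the layers form an order-preserving $\Gamma$-map $P'\rightarrow Q_m$. Since $A\subset P'$, we have $m\leq\sind(P')\leq\xind(P')\leq m$.

Let $U=P'\setminus P$ and $V=P'\setminus A$. Every chain of $P'$ lies in $U$ or in $V$. In the union of the layers $0,\cdots,j$ with $0<j<2s$, sending $[y,j]$ to $[y,j-1]$ is an order-preserving retraction comparable with the identity. Hence the retraction $U\rightarrow A$ given by $[y,j]\mapsto f(y)$ is a homotopy equivalence. In the same way, so are the inclusions $P\hookrightarrow V$ and $Y\times\{1\}\hookrightarrow U\cap V$. The composition
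$$Y\times\{1\}\hookrightarrow U\cap V\hookrightarrow U\rightarrow A$$
is $f$, so $U\cap V\hookrightarrow U$ is a homotopy equivalence. By Lemma \ref{union} and Theorem \ref{bredon}, the inclusion $P\hookrightarrow P'$ is a $\Gamma$-homotopy equivalence.
\end{proof}

\section{Barycentric subdivisions}

This section is devoted to Theorem \ref{subdivision}. We begin with the inequality.

\begin{prop}\label{drop}
If there is an order-preserving $\Gamma$-map $\lambda:\sd P\rightarrow Q_t$, then there is an order-preserving $\Gamma$-map $P\rightarrow Q_{2^{t+1}-2}$.
\end{prop}
\begin{proof}
We use induction on $t$. For $t=-1$ the poset $P$ is empty. Let $t\geq 0$. For $p\in P$, let $\Sigma(p)$ be the set of $g\in\Gamma$ such that $\lambda(c)=(g,t)$ for some chain $c$ with maximum $p$. Then $\Sigma(gp)=g\Sigma(p)$. Since the elements of level $t$ are maximal in $Q_t$, adding an element to such a chain does not change its value. So $p\leq p'$ implies $\Sigma(p)\subset\Sigma(p')$.

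Let $P^-$, $P^0$, and $P^+$ consist of the elements $p$ for which $\Sigma(p)$ has no element, one element, and at least two elements, respectively. By definition, the chains of $P^-$ are sent to levels less than $t$.

The same is true for $P^+$. Indeed, let $c$ be a chain of $P^+$ with minimum $p$. There are chains $c_1$ and $c_2$ with maximum $p$ whose values are distinct elements of level $t$. Then $\lambda(c)\leq\lambda(c\cup c_i)=\lambda(c_i)$ for $i=1,2$, so $\lambda(c)$ is not of level $t$.

By induction, $P^-$ and $P^+$ both map to $Q_{2^t-2}$. Use the levels $0,\cdots,2^t-2$ for $P^-$ and the levels $2^t,\cdots,2^{t+1}-2$ for $P^+$. Send $p\in P^0$ to $(g,2^t-1)$, where $\Sigma(p)=\{g\}$. Since $\Sigma$ is monotone, the resulting $\Gamma$-map is order-preserving.
\end{proof}

To see that this bound is attained, we turn the three-part decomposition above into a construction. Call a free $\Gamma$-poset {\it thin} if $x\leq y$ and $x\leq gy$ imply $g=1$.

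We use a theorem of Erd\H{o}s and Hajnal \cite{EH}. For all $s\geq 2$ and $N\geq 1$, there is an $s$-uniform hypergraph in which two distinct vertices lie in at most one edge, and every coloring of the vertices with $N$ colors has a monochromatic edge.

\begin{lem}\label{double}
Let $A$ be a non-empty thin free $\Gamma$-poset with $\xind(A)=\dim A=\alpha$. Then there is a thin free $\Gamma$-poset $\widehat A$ such that
$$\xind(\widehat A)=\dim\widehat A=2\alpha+2,\qquad \xind(\sd\widehat A)\leq\xind(\sd A)+1.$$
\end{lem}
\begin{proof}
Let $N$ be the number of pairs of maps $A\rightarrow Q_{2\alpha+1}$. Take a hypergraph as above with $s=4(\#A)^2$. Split each edge into disjoint ordered quadruples, one for each pair $(a,b)\in A\times A$.

For each vertex $u$ of the hypergraph, take a {\it lower copy} $A_u^-$ and an {\it upper copy} $A_u^+$ of $A$. For each quadruple $\kappa=(u,u',v,v')$, with associated pair $(a,b)$, take a free orbit of {\it middle elements} $gz_\kappa$ $(g\in\Gamma)$. Put $gz_\kappa$
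\begin{itemize}
\item above $ga\in A_u^-$ and $g\gamma a\in A_{u'}^-$, and
\item below $gb\in A_v^+$ and $g\gamma b\in A_{v'}^+$.
\end{itemize}
Let $\widehat A$ be the poset generated by these relations and the orders of the copies. A chain meets at most one lower copy and one upper copy, and contains at most one middle element. So $\dim\widehat A\leq 2\alpha+2$.

Since $A$ is thin, an element of a lower copy is below at most one element of each middle orbit. Likewise, a middle element is below at most one element of each orbit in an upper copy. Two distinct vertices lie in at most one quadruple, so a lower copy and an upper copy are linked by at most one middle orbit. These facts show that $\widehat A$ is thin. They also show that if $x<y$ with $x$ in a lower copy and $y$ in an upper copy, then exactly one middle element lies between $x$ and $y$.

Let $t=\xind(\sd A)$. On the chains contained in a single copy, use an order-preserving $\Gamma$-map $\sd A\rightarrow Q_t$. For every other chain $c$, there is a unique middle element $gz_\kappa$ such that $c\cup\{gz_\kappa\}$ is a chain. Send $c$ to $(g,t+1)$. By uniqueness, this value does not change when $c$ is enlarged. Hence $\xind(\sd\widehat A)\leq t+1$.

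Suppose that $\lambda:\widehat A\rightarrow Q_{2\alpha+1}$ is an order-preserving $\Gamma$-map. Color each vertex $u$ with the pair of restrictions of $\lambda$ to $A_u^-$ and $A_u^+$. Take a monochromatic edge, and let $(\lambda^-,\lambda^+)$ be its color. Since $\xind(A)=\alpha$, each of $\lambda^-$ and $\lambda^+$ uses at least $\alpha+1$ levels. So there are $a,b\in A$ such that $\lambda^-(a)$ has level at least $\alpha$ and $\lambda^+(b)$ has level at most $\alpha+1$.

Let $\kappa$ be the quadruple of this edge associated to $(a,b)$. Then $\lambda(z_\kappa)$ is an upper bound of $\lambda^-(a)$ and $\gamma\lambda^-(a)$, so its level is at least $\alpha+1$. It is a lower bound of $\lambda^+(b)$ and $\gamma\lambda^+(b)$, so its level is at most $\alpha$. This contradiction shows that $\xind(\widehat A)\geq 2\alpha+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{subdivision}]
The condition is necessary by Section 2.1 and Proposition \ref{drop}. Conversely, put $D=2^{t+1}-2$ and let $t\leq m\leq D$. Apply Lemma \ref{double} $t$ times, starting with the trivially ordered set $\Gamma$. We obtain a poset $A$ with $\xind(A)=\dim A=D$ and $\xind(\sd A)\leq t$.

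Let $A'$ be the subposet of the elements of height at most $m$. An order-preserving $\Gamma$-map $A'\rightarrow Q_{m-1}$ would extend to $A\rightarrow Q_{D-1}$, by sending the elements of height $h>m$ to level $h-1$. Hence $\xind(A')=m$. The disjoint union $P=A'\sqcup Q_t$ satisfies $\xind(P)=m$ and $\xind(\sd P)=t$.
\end{proof}

\section{Powers of sparse graphs}

From now on $\Gamma=\Z_2$, and we write its action as a minus sign. Our aim here is Proposition \ref{gadget}, which is the counterpart of Proposition \ref{zykov} for graphs.

For an odd integer $q$ and a graph $X$ with no odd cycle of length at most $q$, let $X^{(q)}$ be the graph on $V(X)$ in which two vertices are adjacent if they are joined by a walk of odd length at most $q$. It contains $X$, and a homomorphism $X\rightarrow Z$ induces a homomorphism $X^{(q)}\rightarrow Z^{(q)}$.

\begin{lem}\label{power}
If the girth of $X$ is greater than $8q$, then the inclusion $B(X)\hookrightarrow B(X^{(q)})$ is a homotopy equivalence.
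\end{lem}
\begin{proof}
First let $X$ be a tree. If it has at most two vertices, there is nothing to prove. Otherwise, let $v$ be a leaf and $w$ a vertex at distance $2$ from $v$. For each $y\neq v$, the distance $d(y,w)$ is at most $d(y,v)$ and has the same parity. So $N(v)\subset N(w)$ both in $X$ and in $X^{(q)}$. Moreover, $X^{(q)}\setminus v=(X\setminus v)^{(q)}$. The assertion for trees follows from Proposition \ref{fold} by induction.

In general, let $\mathcal T$ be the set of subtrees of $X$ with diameter at most $4q$. By the girth assumption, two vertices of $X$ are joined by at most one path of length at most $4q$. Hence a non-empty intersection of members of $\mathcal T$ belongs to $\mathcal T$. Deleting backtracking turns a walk of odd length at most $q$ into a path of odd length. It follows that for $T\in\mathcal T$, the subgraphs of $X$ and $X^{(q)}$ induced on $V(T)$ are $T$ and $T^{(q)}$.

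For $(\sigma,\tau)\in B(X^{(q)})$, the set $\sigma\cup\tau$ lies in the ball of $X$ with radius $2q$ around any of its points. This ball belongs to $\mathcal T$. So the complexes $B(T)$ cover $B(X)$, and the complexes $B(T^{(q)})$ cover $B(X^{(q)})$. Their intersections are empty on both sides, or are the complexes associated to the intersection of the trees. Theorem \ref{cover} now applies.
\end{proof}

Let $\widetilde X$ be the bipartite double cover of a graph $X$. Its vertices are $(x,+)$ and $(x,-)$ for $x\in V(X)$, and $(x,+)\sim(y,-)$ if and only if $x\sim y$. The involution changes the sign. Let $P_r(X)$ be the free $\Z_2$-poset $V(\widetilde X)\times\{0,\cdots,r\}$ with the order
$$(v,i)\leq(w,j)\iff d(v,w)\leq j-i,$$
where $d$ is the distance in $\widetilde X$. This is a poset of formal balls: we think of $v$ as a center and of $i$ as a radius.

\begin{lem}\label{balls}
Suppose that $X$ has no isolated vertices and no odd cycle of length at most $2r+1$. Then $\xind(P_r(X))\leq\xind(B(X^{(2r+1)}))$.
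\end{lem}
\begin{proof}
For $(v,i)\in P_r(X)$, let $C$ be the ball of radius $i+1$ around $v$ in $\widetilde X$. Put $\sigma=\{x\mid(x,+)\in C\}$ and $\tau=\{y\mid(y,-)\in C\}$. Both sets are non-empty. For $x\in\sigma$ and $y\in\tau$, the distance between $(x,+)$ and $(y,-)$ is odd and at most $2i+2$, and hence at most $2r+1$. Thus $(v,i)\mapsto(\sigma,\tau)$ is an order-preserving $\Z_2$-map to $B(X^{(2r+1)})$.
\end{proof}

The advantage of $P_r(X)$ is that its cross-index is decided by a homomorphism to a graph which does not depend on $X$. For $0\leq t<r$, let $R_{r,t}$ be the following graph. Its vertices are the sequences $a=(a_0\leq\cdots\leq a_r)$ in $Q_t$, and $a\sim b$ if
$$a_i\leq -b_{i+1}\quad\textrm{and}\quad b_i\leq-a_{i+1}\qquad(0\leq i<r).$$
A loop at $a$ would force the levels of $a_0,\cdots,a_r$ to increase strictly. Since $t<r$, there are no loops.

\begin{lem}\label{adjoint}
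For $0\leq t<r$, we have $\xind(P_r(X))\leq t$ if and only if there is a homomorphism $X\rightarrow R_{r,t}$.
\end{lem}
\begin{proof}
A $\Z_2$-map $\lambda:P_r(X)\rightarrow Q_t$ amounts to a choice of the sequence $(\lambda((x,+),i))_{0\leq i\leq r}$ for each $x\in V(X)$. The order of $P_r(X)$ is generated by the relations $(v,i)<(w,i+1)$ with $v=w$ or $v\sim w$. The relations with $v=w$ are preserved if and only if each sequence is a vertex of $R_{r,t}$. Those with $v\sim w$ are preserved if and only if adjacent vertices of $X$ receive adjacent sequences.
\end{proof}

The graph in the next lemma is the one which Csorba \cite{Csorba} associates to a free $\Z_2$-complex, and its coloring is the usual coloring of a Borsuk graph.

\begin{lem}\label{sphere}
Let $n\geq 1$, $r=2n$, and $q=2r+1$. There is a graph $Z$ with no odd cycle of length at most $q$ such that $\chi(Z^{(q)})\leq n+2$ and $\xind(P_r(Z))\geq n$.
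\end{lem}
\begin{proof}
Project the facets of an $(n+1)$-simplex with the origin in its interior radially onto $S^n$. This covers $S^n$ by $n+2$ closed sets, none of which contains an antipodal pair. By compactness, there is $\delta>0$ such that $\|x+y\|\geq\delta$ whenever $x$ and $y$ lie in the same set.

Let $S$ be the face poset of an antipodally symmetric triangulation of $S^n$ whose simplices have diameter less than $\delta/q$. Define $Z$ by $V(Z)=S$, with $\sigma\sim\tau$ if $\sigma$ and $-\tau$ are comparable. Choose a point $p(\sigma)$ in each simplex $\sigma$. If $\sigma\sim\tau$, then $\|p(\sigma)+p(\tau)\|<\delta/q$. So the ends $\sigma,\tau$ of a walk of odd length at most $q$ satisfy $\|p(\sigma)+p(\tau)\|<\delta$. Color $\sigma$ with one of the closed sets containing $p(\sigma)$. Then the ends of such a walk have different colors, which proves the assertions on odd cycles and on $Z^{(q)}$.

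For $\sigma\in S$, the set $E(\sigma)=\{(\sigma,+),(-\sigma,-)\}$ is an edge of $\widetilde Z$, and $E(-\sigma)=-E(\sigma)$. Choose $v(\sigma)\in E(\sigma)$ equivariantly. If $\sigma<\tau$, then each vertex of $E(\sigma)$ is adjacent to a vertex of $E(\tau)$, so $d(v(\sigma),v(\tau))\leq 2$. Therefore $\sigma\mapsto(v(\sigma),2\dim\sigma)$ is an order-preserving $\Z_2$-map $S\rightarrow P_r(Z)$. Since $\ind(S)=n$, we have $\xind(P_r(Z))\geq n$.
\end{proof}

\begin{prop}\label{gadget}
For each $m\geq 3$, there are a graph $W$ and a subgraph $X\subset W$ of girth greater than $4$ such that $B(X)\hookrightarrow B(W)$ is a homotopy equivalence and
$$\xind(B(W))+2=\chi(W)=m.$$
\end{prop}
\begin{proof}
Put $n=m-2$, and let $r$, $q$, and $Z$ be as in Lemma \ref{sphere}. By Lemma \ref{adjoint}, there is no homomorphism $Z\rightarrow R_{r,n-1}$. Apply Theorem \ref{sparse} with $k$ at least the numbers of vertices of $Z$ and $R_{r,n-1}$. We obtain a graph $X$ of girth greater than $8q$ which maps to $Z$ but not to $R_{r,n-1}$. We may delete its isolated vertices.

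Let $W=X^{(q)}$. It maps to $Z^{(q)}$, so $\chi(W)\leq m$. By Lemmas \ref{balls} and \ref{adjoint},
$$\xind(B(W))\geq\xind(P_r(X))\geq n=m-2.$$
The required equalities follow from (\ref{chain}), and the homotopy equivalence from Lemma \ref{power}.
\end{proof}

\section{Proof of the main theorem}

We first recall the cylinder of \cite{Matsushita}. Let $f:Y\rightarrow W$ and $g:Y\rightarrow G$ be homomorphisms, and let $k\geq 3$. The graph $H_k(f,g)$ has the vertex set
$$V(W)\ \sqcup\ \big(V(Y)\times\{1,\cdots,k-1\}\big)\ \sqcup\ V(G).$$
Write $[y,0]=f(y)$, $[y,k]=g(y)$, and $[y,j]=(y,j)$ for $0<j<k$. The edges are those of $W$ and $G$, together with the pairs $[y,i]\sim[y',j]$ for $y\sim y'$ and $|i-j|\leq 1$.

We say that $W$ is layer $0$, that $G$ is layer $k$, and that $V(Y)\times\{j\}$ is layer $j$. Any two vertices appearing in an element of $B(H_k(f,g))$ are at distance at most $2$. So the numbers of their layers differ by at most $2$.

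The following lemma is the argument of Section 5 of \cite{Matsushita}. We include a proof, since our graph $W$ does not have large girth.

\begin{lem}\label{cylinder}
If $f_*:B(Y)\rightarrow B(W)$ is a homotopy equivalence, then the inclusion $B(G)\hookrightarrow B(H_k(f,g))$ is a $\Z_2$-homotopy equivalence.
\end{lem}
\begin{proof}
Let $U$ be the subgraph induced on the layers $0,\cdots,k-1$, and $V$ the one induced on the layers $1,\cdots,k$. Since $k\geq 3$, we have $B(H_k(f,g))=B(U)\cup B(V)$. Also $B(U)\cap B(V)=B(U\cap V)$.

In the subgraph on the layers $0,\cdots,j$ with $0<j<k$, we have $N([y,j])\subset N([y,j-1])$. So Proposition \ref{fold} lets us delete the last layer, one vertex at a time. Thus $W\hookrightarrow U$ induces a homotopy equivalence, and so does its left inverse $[y,j]\mapsto f(y)$. In the same way, $G\hookrightarrow V$ and $Y\times\{1\}\hookrightarrow U\cap V$ induce homotopy equivalences. The composition
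$$Y\times\{1\}\hookrightarrow U\cap V\hookrightarrow U\rightarrow W$$
is $f$, so $B(U\cap V)\hookrightarrow B(U)$ is a homotopy equivalence. Now apply Lemma \ref{union} and Theorem \ref{bredon}.
\end{proof}

\begin{lem}\label{color}
Let $c\geq 4$. If $Y$ is $2$-degenerate and both $W$ and $G$ are $c$-colorable, then $H_k(f,g)$ is $c$-colorable for all sufficiently large $k$.
\end{lem}
\begin{proof}
Choose $c$-colorings $\varphi$ of $W$ and $\psi$ of $G$. By Proposition \ref{mixing}, for every large $k$ there are $c$-colorings $\varphi f=\varphi_0,\varphi_1,\cdots,\varphi_k=\psi g$ of $Y$ in which consecutive terms differ on at most one vertex. Extend $\varphi$ and $\psi$ by giving $[y,j]$ the color $\varphi_j(y)$. If $y\sim y'$ and $|i-j|\leq 1$, then $\varphi_i$ and $\varphi_j$ agree on $y$ or on $y'$. In both cases $\varphi_i(y)\neq\varphi_j(y')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
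By Theorem \ref{optimal}, we may assume that $\chi(G)=\ind(B(G))+2\leq m$. The graph $G$ is still non-bipartite, since $\ind(B(G))\geq 1$. If $m=3$, then $H=G$ has the required properties by (\ref{chain}). Suppose that $m\geq 4$.

Let $X\subset W$ be as in Proposition \ref{gadget}, and let $l$ be the length of an odd cycle of $G$. Let $Y$ be obtained from $X$ by replacing each edge with a path of length $l$. Then $Y$ is $2$-degenerate. Send all the original vertices to one vertex of the cycle, and wind each path once around it. This defines a homomorphism $g:Y\rightarrow G$. By Propositions \ref{subdivide} and \ref{gadget}, there is a homomorphism $f:Y\rightarrow X\subset W$ such that $f_*:B(Y)\rightarrow B(W)$ is a homotopy equivalence.

Put $H=H_k(f,g)$ for large $k$. By Lemma \ref{cylinder}, $B(H)$ is $\Z_2$-homotopy equivalent to $B(G)$. By Lemma \ref{color}, $\chi(H)\leq m$. Since $W\subset H$, we obtain
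$$m=\xind(B(W))+2\leq\xind(B(H))+2\leq\chi(H)\leq m.\qedhere$$
\end{proof}

A second cylinder raises the chromatic number without changing the cross-index. Thus, when the cross-index is at least $2$, the inequalities (\ref{chain}) are the only relations among the homotopy type, the cross-index, and the chromatic number.

\begin{cor}\label{triple}
Let $G$ be a non-bipartite graph, and let $m$ and $c$ be integers with $\max\{4,\ind(B(G))+2\}\leq m\leq c$. Then there is a graph $H$ such that $B(H)$ is $\Z_2$-homotopy equivalent to $B(G)$, $\xind(B(H))+2=m$, and $\chi(H)=c$.
\end{cor}
\begin{proof}
By Theorem \ref{main}, we may assume that $\xind(B(G))+2=\chi(G)=m$. Theorem \ref{sparse}, applied to $K_c$, gives a graph $X$ of girth greater than $4$ with $\chi(X)=c$. Define $Y$, $f:Y\rightarrow X$, and $g:Y\rightarrow G$ as in the previous proof, and put $H=H_k(f,g)$. For large $k$, Lemmas \ref{cylinder} and \ref{color} show that $B(H)$ has the required homotopy type and that $\chi(H)=c$. Since $G\subset H$, it remains to construct an order-preserving $\Z_2$-map $B(H)\rightarrow Q_{m-2}$.

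Let $F$ be a graph without $4$-cycles. In each element $(\sigma,\tau)$ of $B(F)$, one side is a single vertex. If the other side has at least two vertices, replace it with the whole neighborhood of the single vertex. This defines an order-preserving $\Z_2$-map $\rho\geq{\rm id}$ of $B(F)$ whose image has dimension at most $1$. Hence $\xind(B(F))\leq 1$. Moreover, every order-preserving map $\lambda$ on $B(F)$ satisfies $\lambda\leq\lambda\rho$. So by Lemma \ref{fence}, any two order-preserving $\Z_2$-maps $B(F)\rightarrow Q_{m-2}$ are joined by a fence.

We apply this to $X$ and $Y$. Choose order-preserving $\Z_2$-maps $\lambda_X:B(X)\rightarrow Q_{m-2}$ and $\lambda_G:B(G)\rightarrow Q_{m-2}$, and a fence $\lambda_0,\cdots,\lambda_s$ on $B(Y)$ with
$$\lambda_0=\lambda_1=\lambda_Xf_*,\qquad\lambda_{s-1}=\lambda_s=\lambda_Gg_*.$$
By repeating terms, we may take $s\geq 3$ as large as we like. Put $k=2s+1$.

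For $\eta\in B(H)$, let $J(\eta)$ be the set of the numbers $\lfloor j/2\rfloor$ such that $\eta$ has a vertex in layer $j$. It consists of one integer or two consecutive integers. Let $r_X$ be the retraction of the layers $0,\cdots,3$ onto $X$ given by $[y,j]\mapsto f(y)$. Let $r_G$ be the similar retraction of the layers $k-3,\cdots,k$ onto $G$. Let $p$ be the projection of the layers $1,\cdots,k-1$ onto $Y$. Define
$$\lambda(\eta)=\begin{cases}
\lambda_X(r_{X*}\eta)&\textrm{if } J(\eta)\subset\{0,1\},\\
\lambda_G(r_{G*}\eta)&\textrm{if } J(\eta)\subset\{s-1,s\},\\
\max_{j\in J(\eta)}\lambda_j(p_*\eta)&\textrm{if $\eta$ avoids the layers $0$ and $k$.}
\end{cases}$$
The maximum exists because consecutive terms of a fence are comparable. The three conditions define downward closed subsets which cover $B(H)$. Each formula is equivariant and order-preserving on its subset, and the formulas agree on the overlaps. Hence $\lambda$ is the required map.
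\end{proof}

\end{document}
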